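# Width and shape of the exciton absorption line for arbitrary size, modulation rate and spatial correlation of dynamic disorder

Claude

*Autonomous unpublished manuscript*

## *Abstract*

**We determine how the correlations of a fluctuating bath in space and time control the absorption line of an exciton. The system is a ring of N sites with coupling J. Blocks of ξ sites share independent two-state Poisson baths of amplitude V and rate b. Kubo's stochastic Liouville equation is analyzed without any closure approximation, with the following results. (i) The shortest interval holding a fraction p > 1/2 of the band-edge line has a length given by one explicit law, up to constants that depend only on p. The law holds for all N, ξ, J, V and b, and the threshold 1/2 is sharp. (ii) For long, weakly disordered rings we obtain the exact limiting line shape throughout the crossover from static disorder to motional narrowing. (iii) For any geometry and any transition dipole, we bound the pointwise relative error of the second-order line shape. (iv) Fast modulation, b ≫ V, does not by itself make spatial correlation unimportant. In a long ring with J ≫ V, its effect on the width is largest at b of order V and persists until b reaches J.**

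# I. INTRODUCTION

The width of an absorption band is widely used to estimate how many chromophores share an excitation in dye aggregates, conjugated polymers and light harvesting rings. Two averaging processes narrow the band: the bath fluctuates in time, and the exciton spreads over sites with different environments. They are coupled, because the bath also limits the spreading.

Dutta, Bagchi and Bagchi [1] studied this problem for two-state Poisson baths by solving Kubo's stochastic Liouville equation [2] for systems such as dimers and tetramers. They found that spatial correlation of the bath matters under slow modulation and matters much less under fast modulation. With independent baths the equation has dimension $N2^N$, so direct solution cannot follow this conclusion to large $N$.

Several limits are well understood. For a monomer, Kubo's theory gives a width of order

$$\Delta(V)=\frac{V^2}{V+b}. \tag{1}$$

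For white noise, the Haken–Strobl model gives no additional narrowing in an aggregate [3]. For static disorder, Knapp found narrowing by $N^{-1/2}$ in short chains [4]. Long chains have a width of order $V^{4/3}J^{-1/3}$ [5,6], and Halperin solved the corresponding continuum problem [7]. Wubs and Knoester examined how exchange narrowing depends on the correlation time [8]. Roden and Eisfeld found narrowing by $1/N$ in strongly coupled finite aggregates with bath memory [9].

Between these limits, extended systems have been treated by the dynamical coherent potential approximation [10] or by truncated expansions [11–13]. Rigorous work has addressed diffusion in Markov potentials [14] and Dyson series in two or more dimensions [15]. Gu, Komorowski and Ryzhik expressed the mean wave function in static Gaussian white noise through Brownian self-intersections, and Gu treated space-time white noise [16]. We know of no earlier two-sided bound on the true linewidth that is uniform in size, coupling, modulation rate and correlation length. Such a bound is our main objective.

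With $\hbar=1$, the Hamiltonian is

$$H(t)=H_0+V\sum_{\alpha=1}^{n}\sigma_\alpha(t)P_\alpha . \tag{2}$$

The $P_\alpha$ project onto disjoint groups of sites, and $\sum_\alpha P_\alpha=1$. The baths $\sigma_\alpha=\pm1$ are independent, symmetric and stationary. Each flips at rate $b/2$, so its correlation function is $e^{-b|t|}$. We take $V>0$ and $b\ge0$.

Let $\psi$ be the normalized vector of transition dipoles and $U(t)$ the propagator. The line shape $I$ is defined by

$$\phi(t)=\mathbb E\langle\psi,U(t)\psi\rangle=\int e^{-i\omega t}\,I(d\omega). \tag{3}$$

Stationarity makes $\phi$ positive definite, so $I$ is a probability measure.

By *the ring* we mean the case

$$H_0=J\sum_{x=1}^N\big(|x\rangle-|x+1\rangle\big)\big(\langle x|-\langle x+1|\big),\qquad \psi=N^{-1/2}\sum_x|x\rangle , \tag{4}$$

with periodic indices, $J\ge0$, and $n=N/\xi$ blocks of $\xi$ consecutive sites. Frequencies are measured from the band edge. Reversing the sign of $H_0$ only reflects the line. The choices $\xi=1$ and $\xi=N$ give fully uncorrelated and fully correlated baths, the two cases compared in Ref. [1].

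The variance of this line is always $V^2$, so it does not measure narrowing. We use instead **$W_p$, the length of the shortest closed interval that holds at least a fraction $p$ of the intensity.** Define

$$M(\mu)=\max\Big\{1,\ \frac{\min(N,\sqrt{J/\mu})}{\xi}\Big\},\qquad \gamma(\mu)=\frac{V^2}{\mu M(\mu)} . \tag{5}$$

Physically, $M(\mu)$ counts the baths that a band-edge exciton samples in a time $1/\mu$. Since $\gamma$ is continuous and decreasing, there is a unique $\Gamma>0$ with $\Gamma=\gamma(b+\Gamma)$, that is,

$$\boxed{\ \Gamma\,(b+\Gamma)\,M_*=V^2,\qquad M_*=M(b+\Gamma).\ } \tag{6}$$

**Theorem 1 (linewidth law).** *The following hold for the ring, for all $N,\xi,J,V,b$.*

*(a) $W_p\le C\,\Gamma/(1-p)$ for $0<p<1$, with an absolute constant $C$.*

*(b) For $1/2<p<1$, $W_p\ge c_p\Gamma$, where $c_p>0$ depends only on $p$. This is false for $p=1/2$.*

*(c) For every $p\in(0,1)$ and $\delta>0$ there are $c,M_0>0$, depending only on $p$ and $\delta$, such that $W_p\ge c\,\Gamma$ whenever $b\ge\delta\Gamma$ or $M_*\ge M_0$.*

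Equation (6) is a dynamic counterpart of the self-consistent estimate used for static disorder [6]. The theorem shows that it describes the exact spectrum, including the regimes with no small parameter.

Section II sets up the stochastic Liouville equation, and Sec. III bounds its expansion to all orders. Section IV treats the line shape in three regimes, which Sec. V combines to prove Theorem 1. Section VI compares correlated and uncorrelated baths, and Sec. VII concludes. A continuum limit is derived in the Appendix. Below, $c$ and $C$ are positive constants, and $\asymp$ means equality up to such constants.

# II. STOCHASTIC LIOUVILLE EQUATION

We work with site vectors that depend on the bath configuration. The inner product includes the equilibrium bath average. Products of distinct $\sigma_\alpha$ form an orthonormal bath basis, and a product of $j$ factors is said to lie on *level* $j$.

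Let $a_\alpha$ remove the factor $\sigma_\alpha$ from a product, and give zero if that factor is absent. Multiplication by $\sigma_\alpha$ is then $a_\alpha+a_\alpha^\dagger$. Put

$$\nu_\alpha=a_\alpha^\dagger a_\alpha,\qquad \mathcal N=\sum_\alpha\nu_\alpha,\qquad A=V\sum_\alpha P_\alpha a_\alpha,\qquad v=A+A^\dagger .$$

The bath generator is $-b\mathcal N$. With $\psi$ placed on level 0, Kubo's equation [2] gives

$$\phi(t)=\langle\psi,e^{-t\mathcal L}\psi\rangle,\qquad \mathcal L=b\mathcal N+i(H_0+v),\qquad t\ge0. \tag{7}$$

The Laplace transform is $\hat\phi(z)=\langle\psi,(z+\mathcal L)^{-1}\psi\rangle$. We write $z=\eta-i\omega$.

We also use Gaussian Markov baths with the same covariance, marked by a superscript G. In the Hermite basis they obey the same formulas, with Bose operators $a_\alpha$.

Let $R=(z+b\mathcal N+iH_0)^{-1}$, and let $R_j$ be its restriction to level $j$. For $\mu=b+\eta$ define

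$$\Lambda=\big[\mu^2+(H_0-\omega)^2\big]^{1/2},\qquad G(\mu,\omega)=\max_\alpha\|P_\alpha\Lambda^{-1}P_\alpha\| . \tag{8}$$

**Lemma 1.** *For any $H_0$, either type of bath and $j\ge1$,*

$$\big\|A\,|R_j|^{1/2}\big\|^2\le jV^2G. \tag{9}$$

*Proof.* The definition of $G$ gives $\|P_\alpha f\|^2\le G\langle f,\Lambda f\rangle$. Since the projectors are mutually orthogonal,

$$\|Af\|^2=V^2\sum_\alpha\|P_\alpha a_\alpha f\|^2\le V^2G\,\langle f,\mathcal N\Lambda f\rangle. \tag{10}$$

Finally, $\Lambda|R_j|\le1$ for $j\ge1$. ∎

The number of baths does not appear in this bound. Level-by-level estimates of this kind are familiar from polaron theory and from the graded sector condition [17].

# III. ESTIMATES FROM THE CIRCULANT SPECTRUM

The ring Hamiltonian has eigenvalues $\varepsilon_k=4J\sin^2(k/2)$, where $k\in(-\pi,\pi]$ is a multiple of $2\pi/N$. We note from Eq. (5) that

$$\gamma(\mu)/\lambda\le\gamma(\lambda\mu)\le\gamma(\mu)/\sqrt\lambda\qquad(\lambda\ge1). \tag{11}$$

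## A. Local resolvent

**Lemma 2.** *For the ring, $V^2G(\mu,\omega)\le C_0\gamma(\mu)$ for all real $\omega$, with an absolute constant $C_0$.*

*Proof.* Clearly $G\le1/\mu$. Bounding the norm by the trace also gives

$$G\le\frac{\xi}{N}\sum_k\big[\mu^2+(\varepsilon_k-\omega)^2\big]^{-1/2}.$$

Choose a real $k'\in[0,\pi]$ such that $\varepsilon_{k'}$ is the point of $[0,4J]$ nearest to $\omega$. For $k\in[0,\pi]$,

$$|\varepsilon_k-\omega|\ge4J\Big|\sin\frac{k+k'}2\,\sin\frac{k-k'}2\Big|\ge\frac{4J}{\pi^2}(k-k')^2 .$$

Comparing the sum with an integral on each side of $k'$ gives $G\le C\xi\,[(N\mu)^{-1}+(J\mu)^{-1/2}]$. Together with $G\le1/\mu$, this is the claim. ∎

## B. Expansion to all orders

Write the averaged Dyson series as $\phi=1+\sum_{m\ge1}\phi_m$, where $\phi_m$ has order $V^{2m}$. Odd orders vanish. For a finite ring the series converges for both baths, because $\int_0^t\sum_\alpha|\sigma_\alpha|\,dt'$ has all exponential moments.

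**Lemma 3.** *For the ring with either bath,*

$$|\phi_m(t)|\le\big[4eC_0\,t\,\gamma(b+m/t)\big]^m. \tag{12}$$

*Proof.* Since $H_0\psi=0$,

$$\hat\phi_m(z)=(-1)^mz^{-2}\langle\psi,v(Rv)^{2m-1}\psi\rangle .$$

Expanding $v=A+A^\dagger$ gives at most $4^m$ nonzero products. None rises above level $m$.

Write $R=|R|^{1/2}O|R|^{1/2}$, where $O$ is unitary and preserves levels, and attach each factor $|R|^{1/2}$ to the neighboring $A$ or $A^\dagger$. By Lemma 1 and $\|R\|\le1/\eta$, each of the $2m-2$ inner vertices has norm at most $(mV^2G/\eta)^{1/2}$. Each of the two outer vertices has norm at most $(V^2G)^{1/2}$. Hence

$$|\hat\phi_m(z)|\le\frac{\eta}{|z|^2}\Big[\frac{4C_0m\,\gamma(b+\eta)}{\eta}\Big]^m. \tag{13}$$

Invert the Laplace transform along $\eta=m/t$ and use $\int\eta|z|^{-2}d\omega=\pi$. ∎

This has two consequences. First, $\gamma(b+m/t)\le\Gamma$ when $\Gamma t\le1$. Summing Eq. (12) for small $\Gamma t$, and using $|\phi|\le1$ otherwise, we obtain

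$$|1-\phi(t)|\le C\,\Gamma|t|\qquad\text{for all }t. \tag{14}$$

Second, for $m\ge\tau=\Gamma t$, Eq. (11) gives

$$|\phi_m(t)|\le\Big[C\tau^{3/2}\sqrt{(1+b/\Gamma)/m}\,\Big]^m. \tag{15}$$

Thus the series converges uniformly in all parameters as long as $\Gamma t$ and $b/\Gamma$ stay bounded.

# IV. CALCULATION OF THE LINE SHAPE

## A. Fast modulation

### (i) Arbitrary aggregate

Here $H_0$, the groups $P_\alpha$ and the vector $\psi$ are arbitrary. This includes the open chains and the single-site dipole of Ref. [1]. Eliminating the levels $j\ge1$ gives

$$\hat\phi(z)=\langle\psi,[z+iH_0+\Sigma(z)]^{-1}\psi\rangle,\qquad \Sigma(z)=A\,(z+\mathcal L_+)^{-1}A^\dagger . \tag{16}$$

Here $\mathcal L_+$ is the compression of $\mathcal L$ to those levels, and $\Sigma$ is taken on level 0. Its second-order part is

$$\Sigma_2(z)=V^2\sum_\alpha P_\alpha(z+b+iH_0)^{-1}P_\alpha . \tag{17}$$

Let $I_2(\omega)$ be the value of $\pi^{-1}\mathrm{Re}\,\hat\phi(-i\omega)$ when $\Sigma_2$ replaces $\Sigma$.

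**Theorem 2.** *Let $b>0$, $\eta\ge0$ and $\kappa^2=V^2G(b+\eta,\omega)/b$. If $\kappa\le1/4$, then*

$$\|\Sigma-\Sigma_2\|\le16\,b\,\kappa^4. \tag{18}$$

*At $\eta=0$, let $g>0$ be the least eigenvalue of the Hermitian part of $\Sigma_2$. If also $\epsilon=16b\kappa^4/g<1$, then $I$ has a density at $\omega$, and*

$$|I(\omega)-I_2(\omega)|\le\frac{\epsilon}{1-\epsilon}\,I_2(\omega). \tag{19}$$

*Proof.* Let $T=|R|^{1/2}v|R|^{1/2}$, compressed to the levels $j\ge1$. For $j\ge2$ we have $\|R_{j-1}\|\le1/((j-1)b)$. By Lemma 1, the block of $T$ from level $j$ to level $j-1$ has norm at most $\kappa\sqrt{j/(j-1)}\le\sqrt2\,\kappa$. Therefore $\|T\|^2\le8\kappa^2\le1/2$, and

$$\Sigma=A|R|^{1/2}\sum_{r\ge0}(-iOT)^rO\,|R|^{1/2}A^\dagger .$$

Only even $r$ contribute, and $r=0$ gives $\Sigma_2$. The remainder has norm at most $b\kappa^2\cdot8\kappa^2/(1-8\kappa^2)$. This proves Eq. (18).

Let $\Omega$ be the Hermitian part of $\Sigma_2$, and write

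$$i(H_0-\omega)+\Sigma_2=\Omega^{1/2}(1+iS)\,\Omega^{1/2}$$

with $S$ Hermitian. Replacing $\Sigma_2$ by $\Sigma$ adds to $1+iS$ a matrix of norm at most $\epsilon$. The result is still invertible, so $\hat\phi$ is analytic near $-i\omega$. With $f=\Omega^{-1/2}\psi$, the Neumann series bounds the change of $\hat\phi$ by

$$\frac{\epsilon}{1-\epsilon}\|(1-iS)^{-1}f\|\,\|(1+iS)^{-1}f\|=\frac{\epsilon}{1-\epsilon}\langle f,(1+S^2)^{-1}f\rangle=\frac{\epsilon}{1-\epsilon}\,\pi I_2(\omega).\qquad∎$$

The parameter $\kappa$ is a collective version of the Kubo number $V/b$, and $\kappa\le V/b$.

Since $\|\Sigma_2-V^2/b\|\le V^2\|H_0-\omega\|/b^2$ at $\eta=0$, the same proof compares $I$ with the Haken–Strobl line shape, whose self-energy is $V^2/b$. For that comparison Eq. (19) holds with

$$\epsilon=\frac{\|H_0-\omega\|}{b}+\frac{16V^2}{b^2}, \tag{20}$$

provided this is less than 1. The Haken–Strobl line shape does not depend on the grouping of the sites. This proves the fast modulation observation of Ref. [1] for every aggregate, when $b$ is large compared with both $V$ and the bandwidth.

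### (ii) Ring

**Lemma 4.** *Let $s=\langle\psi,\Sigma_2(0)\psi\rangle$. Along any sequence of rings with $b/\Gamma\to\infty$, we have $c\Gamma\le\mathrm{Re}\,s\le|s|\le C\Gamma$, and*

$$\Gamma\hat\phi(\zeta\Gamma)-\frac1{\zeta+s/\Gamma}\to0\qquad\text{for every }\zeta>0. \tag{21}$$

*Proof.* By Eq. (11), $\gamma(b)/\Gamma\to1$. Lemma 2 then gives $\|\Sigma_2(0)\|\le C\Gamma$. In the plane wave basis,

$$s=V^2\sum_k\frac{w_k}{b+i\varepsilon_k},\qquad w_k=\frac{\sin^2(\xi k/2)}{N\xi\sin^2(k/2)},\qquad\sum_kw_k=1. \tag{22}$$

Put $k_0=\min(\pi/\xi,\sqrt{b/J})$. At least $\max(1,Nk_0/2\pi)$ wave numbers satisfy $|k|\le k_0$. Each has $\varepsilon_k\le b$ and $w_k\ge4\xi/(\pi^2N)$. Hence $\mathrm{Re}\,s\ge c\gamma(b)$.

Now take $z=\zeta\Gamma$. Then $\kappa^2\le C\Gamma/b\to0$, and the resolvent identity gives $\|\Sigma_2(z)-\Sigma_2(0)\|\le(z/b)V^2G(b,0)$. By Eq. (18), $\Sigma(z)=\Sigma_2(0)+o(\Gamma)$.

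Let $f=\Gamma[z+iH_0+\Sigma(z)]^{-1}\psi$. Then $\|f\|\le1/\zeta$, because $\|(z+\mathcal L)^{-1}\|\le1/z$. The defining equation of $f$ gives $\|H_0f\|=O(\Gamma)$. Projecting that equation on $\psi$ gives

$$(z+s)\langle\psi,f\rangle+\langle\Sigma_2(0)^\dagger\psi,f_\perp\rangle=\Gamma+o(\Gamma),$$

where $f_\perp$ is the part of $f$ orthogonal to $\psi$. It remains to show that the second term is $o(\Gamma)$. By passing to subsequences, it suffices to treat two cases.

Suppose first that $J/(\xi^2\Gamma)\to\infty$. By symmetry $f$ has period $\xi$, and $H_0\ge16J/\xi^2$ on such vectors orthogonal to $\psi$. So $f_\perp\to0$.

Suppose next that $J/\xi^2=O(\Gamma)$. Then eventually $M(b)=1$ and $V^2/b\asymp\Gamma$. The bound $w_k\le\pi^2/(N\xi k^2)$ gives $\sum_{|k|>y/\xi}w_k\le C/y$. For every $y>0$, therefore,

$$\Big\|\Big(\Sigma_2(0)^\dagger-\frac{V^2}b\Big)\psi\Big\|^2\le\frac{V^4}{b^2}\sum_k\frac{w_k\varepsilon_k^2}{b^2+\varepsilon_k^2}\le C\Gamma^2\Big[\frac1y+\Big(\frac{Jy^2}{\xi^2b}\Big)^2\Big].$$

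Taking the limit along the sequence and then $y\to\infty$ shows that the left side is $o(\Gamma^2)$. Since $f_\perp\perp\psi$, the claim follows. ∎

The limiting line is thus a Lorentzian of half width $\mathrm{Re}\,s$, centered at $\mathrm{Im}\,s$.

## B. Slow and intermediate modulation with many baths

**Lemma 5.** *If $b/\Gamma$ stays bounded and $M_*\to\infty$, then $\phi(\tau/\Gamma)-\phi^{\rm G}(\tau/\Gamma)\to0$ for every $\tau$.*

*Proof.* Identify the two-state bath space with the Bose states whose occupations are all at most one. On these states the two lowering operators $A$ agree. The Bose raising operator exceeds the two-state one by $B=V\sum_\alpha P_\alpha a_\alpha^\dagger\nu_\alpha$, where $a_\alpha^\dagger$ is the Bose operator.

For $f$ in this subspace, $\nu_\alpha^2f=\nu_\alpha f$. Arguing as in Eq. (10), we find for any $f'$

$$|\langle f',Bf\rangle|\le V\sum_\alpha\|P_\alpha a_\alpha f'\|\,\|P_\alpha\nu_\alpha f\|\le VG\,\langle f',\mathcal N\Lambda f'\rangle^{1/2}\langle f,\mathcal N\Lambda f\rangle^{1/2}.$$

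Take $\eta=\Gamma$. Lemma 2 and Eq. (6) give $VG\le C_0\Gamma/V\le C_0M_*^{-1/2}$. So on this subspace the vertex $|R|^{1/2}B|R|^{1/2}$, between levels at most $m$, has norm at most $mC_0M_*^{-1/2}$.

Expand $\hat\phi_m^{\rm G}-\hat\phi_m$ according to the first vertex at which $B$ acts. This is an inner vertex, since $B$ raises the level and vanishes on level 0. Bounding the other vertices as in Lemma 3 gives

$$|\hat\phi_m^{\rm G}-\hat\phi_m|\le C_m\,\Gamma\, M_*^{-1/2}|z|^{-2}.$$

Laplace inversion proves the claim for each $m$, and Eq. (15) permits summation. ∎

For long rings the limit can be evaluated. Define

$$\Gamma_0=(V^2\xi)^{2/3}J^{-1/3},\qquad N_0=\sqrt{J/\Gamma_0}. \tag{23}$$

Let $y_r$ be a Brownian motion on the line with variance $2r$, and define its weighted self-intersection time

$$Z_\tau=\int_0^\tau dr\int_0^r dr'\,e^{-\beta(r-r')}\,\delta(y_r-y_{r'}). \tag{24}$$

**Theorem 3 (crossover line shape).** *Suppose that $N_0/\xi\to\infty$, $N/N_0\to\infty$ and $b/\Gamma_0\to\beta\in[0,\infty)$. Then, for Poisson or Gaussian baths and every $\tau\ge0$,*

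$$\phi(\tau/\Gamma_0)\to\Phi_\beta(\tau)=\mathbb E\exp\big(-e^{-i\pi/4}Z_\tau\big). \tag{25}$$

*The function $\Phi_\beta$ decays at least exponentially. In units of $\Gamma_0$, the line shape converges weakly to the bounded density $\pi^{-1}\mathrm{Re}\int_0^\infty e^{i\omega\tau}\Phi_\beta(\tau)\,d\tau$.*

*Proof.* Under these hypotheses Eq. (6) eventually reads $\Gamma\sqrt{b+\Gamma}=\Gamma_0^{3/2}$. Hence $\Gamma\asymp\Gamma_0$, their ratio converges, and $M_*\to\infty$. By Lemma 5, whose estimates are locally uniform in $\tau$, we may take Gaussian baths. The Appendix shows that

$$\phi_m^{\rm G}(\tau/\Gamma_0)\to(-e^{-i\pi/4})^m\,\mathbb EZ_\tau^m/m!\,. \tag{26}$$

By Eq. (15) these limits are absolutely summable, and the limit commutes with the sum. This proves Eq. (25).

Now keep in Eq. (24) only those pairs of times that lie in the same unit interval. This bounds $Z_\tau$ below by a sum of $\lfloor\tau\rfloor$ independent copies of $Z_1$. Therefore

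$$|\Phi_\beta(\tau)|\le\big(\mathbb E\,e^{-Z_1/\sqrt2}\big)^{\lfloor\tau\rfloor}.$$

The base is less than one, because $Z_1\ge0$ and $\mathbb EZ_1=\int_0^1(1-r)e^{-\beta r}(4\pi r)^{-1/2}dr>0$. Lévy's continuity theorem gives the last assertion. ∎

At $\beta=0$, Eq. (25) is the representation of Ref. [16] for Halperin's white-noise problem [7]. Theorem 3 extends it to a finite correlation time and derives it from the lattice model with two-state baths.

## C. Slow and intermediate modulation with few baths

Here there is no small parameter and no Gaussian limit, and the line may split into sharp peaks. We show that no peak can take more than half of the intensity. The tool is a commutator argument in the spirit of Mourre [18].

The intensity in a Lorentzian window of half width $\eta$ is

$$Q=\eta\,\mathrm{Re}\,\hat\phi(\eta-i\omega)=\int\frac{\eta^2}{\eta^2+(\omega'-\omega)^2}\,I(d\omega'). \tag{27}$$

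**Lemma 6.** *Set $V=1$. Suppose that $b,|\omega|\le C_1$, and that either $n\le C_1$ or $J\le C_1\xi^2$. For each $\delta>0$ there is $\eta_0(\delta,C_1)>0$ such that, for $0<\eta\le\eta_0$,*

$$Q\le\tfrac12+\delta,\qquad\text{and, if }b>0,\qquad Q^2\le\delta+2\eta/b. \tag{28}$$

*Proof.* Constants may depend on $C_1$. Let $\eta\le1$, $H=H_0+v$ and $u=\eta(z+\mathcal L)^{-1}\psi$, so that

$$[\eta+b\mathcal N+i(H-\omega)]\,u=\eta\psi. \tag{29}$$

Take the inner product with $u$ and separate real and imaginary parts. Since $\|v\|=1$,

$$Q=\mathrm{Re}\langle\psi,u\rangle=\|u\|^2+\frac b\eta\langle u,\mathcal Nu\rangle\le1,\qquad\langle u,H_0u\rangle\le C. \tag{30}$$

*Step 1: removal of high levels.* Fix a positive integer $q$. For some $K\in\{4,4^2,\dots,4^q\}$, the part of $u$ on the levels $K\le j\le2K$ has squared norm at most $1/q$. Let $\theta(j)$ equal 1 for $j\le K$ and 0 for $j\ge2K$, and be linear in between. Put $w=\theta(\mathcal N)u$.

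Since $\|A\|\le1$ and $v$ changes the level by one, $\|[v,\theta(\mathcal N)]u\|\le2/(K\sqrt q)$. By Eq. (30), $\|b\mathcal Nw\|^2\le2Kb\eta$. Applying $\theta(\mathcal N)$ to Eq. (29) therefore gives

$$\|(H-\omega)w\|\le\frac{2}{K\sqrt q}+C\sqrt{K\eta}. \tag{31}$$

*Step 2: the commutator.* Set $\rho=K\sqrt q$. If $n\le C_1$, let $\chi_\alpha(x)=1$ at all sites. Otherwise let

$$\chi_\alpha(x)=\max\Big\{0,\ 1-\frac{\mathrm{dist}(x,\text{block }\alpha)}{\rho\,\xi}\Big\}.$$

Define the Hermitian operator $Y$ that acts at site $x$ as $Y(x)=i\sum_\alpha\chi_\alpha(x)(a_\alpha^\dagger-a_\alpha)$. We have $\chi_\alpha=1$ on block $\alpha$, and $[a_\alpha,a_\alpha^\dagger]=1-2\nu_\alpha$. Hence

$$i[v,Y]=-2X,\qquad X=\sum_\alpha P_\alpha(1-2\nu_\alpha). \tag{32}$$

The operator $X$ flips the bath of the block that holds the exciton. It is Hermitian, with $X^2=1$ and $X\psi=\psi$.

*Step 3: the mean of $X$ is small.* For real $c_\alpha$, the Cauchy–Schwarz inequality on each level gives

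$$\Big\|\sum_\alpha c_\alpha(a_\alpha^\dagger-a_\alpha)f\Big\|\le2\Big(\sum_\alpha c_\alpha^2\Big)^{1/2}\|(\mathcal N+1)^{1/2}f\|. \tag{33}$$

At each site, at most $C\rho$ of the $\chi_\alpha$ are nonzero. So $\|Yw\|\le C\sqrt{\rho K}=CKq^{1/4}$, and Eq. (31) gives

$$|\langle w,[H,Y]w\rangle|\le2\|(H-\omega)w\|\,\|Yw\|\le C\big(q^{-1/4}+K^{3/2}q^{1/4}\sqrt\eta\,\big). \tag{34}$$

If $n\le C_1$, then $[H_0,Y]=0$. Otherwise write $\nabla w_x=w_{x+1}-w_x$, so that

$$\langle H_0w,Yw\rangle=J\sum_x\langle\nabla w_x,Y(x+1)\nabla w_x\rangle+J\sum_x\langle\nabla w_x,[Y(x+1)-Y(x)]w_x\rangle .$$

The first sum is real and drops out of the commutator. In the second, $\sum_\alpha[\chi_\alpha(x+1)-\chi_\alpha(x)]^2\le C/(\rho\xi^2)$. Also $J\|\nabla w\|^2\le C$ by Eq. (30). Using Eq. (33),

$$|\langle w,[H_0,Y]w\rangle|\le C\sqrt{\frac{JK}{\rho\,\xi^2}}\le Cq^{-1/4}. \tag{35}$$

Choose $q$ large, and then $\eta_0$ small, using $K\le4^q$. Equations (32), (34) and (35) give $|\langle w,Xw\rangle|\le\delta$.

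*Step 4: conclusion.* We have $Q\le|\langle\psi,u\rangle|=|\langle\psi,w\rangle|$. The projector $(1+X)/2$ fixes $\psi$, and $\|w\|^2\le Q$. Hence

$$Q^2\le\tfrac12\langle w,(1+X)w\rangle\le\tfrac12(Q+\delta),$$

which implies $Q\le\frac12+\delta$. Finally, $X\ge1-2\mathcal N$ and Eq. (30) give $Q^2\le\|w\|^2\le\delta+2\eta/b$. ∎

# V. PROOF OF THE LINEWIDTH LAW

## A. Upper bound

The truncation inequality for characteristic functions and Eq. (14) give

$$I(|\omega|\ge y)\le\frac y2\int_{-2/y}^{2/y}[1-\phi(t)]\,dt\le\frac{C\Gamma}{y}. \tag{36}$$

Taking $y=C\Gamma/(1-p)$ proves Theorem 1(a).

## B. Lower bound

Suppose that $W_p/\Gamma\to0$ along some sequence of parameters, and measure frequency in units of $\Gamma$. By Eq. (36) the line shapes form a tight family, and the intervals defining $W_p$ stay bounded. A subsequence therefore converges weakly to a probability measure $I_\infty$ with an atom of weight at least $p$.

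Passing to a further subsequence, we may assume that $b/\Gamma$, $M_*$, $N\sqrt{\Gamma/J}$ and the bounded ratios used below all converge, possibly to infinity. Four cases exhaust the possibilities.

**(1) $b/\Gamma\to\infty$.** By Lemma 4, $I_\infty$ is a Lorentzian of positive width. It has no atom.

**(2) $b/\Gamma$ is bounded, $M_*\to\infty$ and $N\sqrt{\Gamma/J}\to\infty$.** Eventually $M_*=\sqrt{J/(b+\Gamma)}/\xi$, so $\Gamma\asymp\Gamma_0$. The hypotheses of Theorem 3 hold, and $I_\infty$ has no atom.

**(3) $b/\Gamma$ is bounded, $M_*\to\infty$ and $N\sqrt{\Gamma/J}$ is bounded.** Now $M_*\asymp n$, so $V^2/n\asymp\Gamma^2$. For Gaussian baths, the mean $n^{-1}\sum_\alpha\sigma_\alpha$ is independent of the deviations from it, and it contributes only a scalar phase. Therefore

$$|\phi^{\rm G}(t)|\le\exp\Big[-\frac{V^2}{n}\int_0^t(t-r)e^{-br}dr\Big].$$

By Lemma 5, the characteristic function of $I_\infty$ tends to zero at infinity. So $I_\infty$ has no atom.

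**(4) $b/\Gamma$ and $M_*$ are bounded.** Equation (6) gives $V\asymp\Gamma$, and Eq. (5) shows that $\min\{n,J/(V\xi^2)\}$ is bounded. Thus Lemma 6 applies. For each fixed $\eta$, the weight of an atom at $\omega$ is at most the limit of $Q$. Letting $\eta\to0$ and then $\delta\to0$ in Eq. (28), we see that every atom has weight at most $1/2$. If $b/\Gamma$ has a positive limit, there is no atom.

An atom can therefore occur only if $M_*$ stays bounded and $b/\Gamma\to0$, and its weight is then at most $1/2$. A failure of the bound in (b) or (c) would supply a sequence that contradicts this.

For sharpness, take $\xi=N$ and $b=0$. The spectrum consists of two lines at $\pm V$, each of weight $1/2$. Then $W_{1/2}=0$, while $\Gamma=V$. This completes the proof of Theorem 1. ∎

# VI. COMPARISON OF CORRELATED AND UNCORRELATED BATHS

The function $\gamma$ is built from three decreasing functions by taking a minimum and a maximum:

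$$\gamma(\mu)=\min\Big\{\frac{V^2}{\mu},\ \max\Big[\frac{V^2\xi}{N\mu},\ \frac{V^2\xi}{\sqrt{J\mu}}\Big]\Big\}.$$

The root of Eq. (6) is built in the same way from the three separate roots. Within a factor of two, with $\Delta$ from Eq. (1),

$$\Gamma\asymp\min\Big\{\Delta(V),\ \max\Big[\Delta\big(V\sqrt{\xi/N}\big),\ \min\Big(\frac{(V^2\xi)^{2/3}}{J^{1/3}},\ \frac{V^2\xi}{\sqrt{Jb}}\Big)\Big]\Big\}. \tag{37}$$

Kubo's two limits, the $N^{-1/2}$ and $N^{-1}$ narrowing laws and the $V^{4/3}$ law all appear as branches of this formula.

## A. When spatial correlation matters

Let $\Gamma_c$ be the root for the fully correlated bath, so that $\Gamma_c(b+\Gamma_c)=V^2$. Then $\Gamma\le\Gamma_c$ and $b+\Gamma_c\asymp b+V$. Put $M_c=M(b+\Gamma_c)$, evaluated at block length $\xi$.

Monotonicity of $\gamma$ gives $\Gamma\ge\gamma(b+\Gamma_c)=\Gamma_c/M_c$. Monotonicity of $M$ gives

$$\Big(\frac{\Gamma}{\Gamma_c}\Big)^2\le\frac{\Gamma(b+\Gamma)}{\Gamma_c(b+\Gamma_c)}=\frac1{M_*}\le\frac1{M_c}.$$

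Hence

$$\sqrt{M_c}\le\Gamma_c/\Gamma\le M_c. \tag{38}$$

Fix $p>1/2$. By Theorem 1, **the width at block length $\xi$ is comparable to the fully correlated width if and only if $\min\{N/\xi,\ J/[\xi^2(b+V)]\}$ is bounded.**

## B. Long ring with strong coupling

For $J\ge V$ and $N\ge(J/V)^{2/3}$, Eq. (37) gives the following widths, up to constants.

| Modulation rate | Correlated, $\xi=N$ | Uncorrelated, $\xi=1$ | Ratio |
|---|---|---|---|
| $b\le V^{4/3}J^{-1/3}$ | $V$ | $V^{4/3}J^{-1/3}$ | $(J/V)^{1/3}$ |
| $V^{4/3}J^{-1/3}\le b\le V$ | $V$ | $V^2/\sqrt{Jb}$ | $\sqrt{Jb}/V$ |
| $V\le b\le J$ | $V^2/b$ | $V^2/\sqrt{Jb}$ | $\sqrt{J/b}$ |
| $b\ge J$ | $V^2/b$ | $V^2/b$ | $1$ |

For $J\gg V$ the ratio is not monotonic in $b$. It reaches its largest order, $\sqrt{J/V}$, at $b\asymp V$. In the range $V\ll b\ll(JV^2)^{1/3}$ the monomer line is already motionally narrowed, yet spatial correlation changes the aggregate width by a larger factor than it does for frozen baths. By Eq. (38) the ratio is at most of order $N$, so these asymptotic regimes cannot separate in a dimer or a tetramer.

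# VII. CONCLUSION

The results can be summarized as follows.

(1) Equation (6) gives the width of the band-edge line, from above and from below, for every size, coupling, bath amplitude, modulation rate and block length.

(2) Structure much finer than $\Gamma$ can hold a fixed share of the intensity only when the exciton samples a bounded number of nearly frozen baths. In the limit, a single such peak holds at most one half.

(3) Long, weakly disordered rings have the exact one-parameter line shape of Eq. (25), which is the same for Poisson and Gaussian baths.

(4) For any aggregate, the error of second-order theory is controlled by the collective Kubo number $\kappa$, which can be much smaller than $V/b$.

(5) In a ring with many blocks, spatial correlation stops affecting the order of the width only when $b+V$ reaches $J/\xi^2$. The condition $b\gg V$ is not sufficient.

The analysis has limitations. The lower constants in Theorem 1 come from a compactness argument and are not numerical. Theorems 1 and 3 concern the band-edge line of a nearest-neighbor ring, while Theorem 2 covers other geometries and dipoles only for small $\kappa$. We have not included off-diagonal fluctuations. Finally, as in Ref. [1], the bath is classical and does not impose detailed balance, so temperature enters only through $V$ and $b$.

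# APPENDIX

We prove Eq. (26). Measure energy in units of $\Gamma_0$ and length in units of $N_0$. The lattice spacing is $h=1/N_0\to0$, the block length is $d=\xi h\to0$, and the ring length is $L=Nh\to\infty$. In these units $H_0$ is minus the discrete Laplacian, $V^2=1/d$ and $b\to\beta$.

Wick's theorem gives, for $\mathrm{Re}\,z>0$,

$$\hat\phi_m^{\rm G}(z)=\frac{(-1)^m}{z^2}\sum_{\mathcal P}\frac{h^{2m}}{L}\sum_{x_1,\dots,x_{2m}}\ \prod_{\{l,l'\}\in\mathcal P}\frac{\mathbf 1[x_l\sim x_{l'}]}{d}\ \prod_{l=1}^{2m-1}r_h(z+j_lb;\,x_l-x_{l+1}). \tag{A1}$$

Here $\mathcal P$ runs over the pairings of $\{1,\dots,2m\}$, and $x\sim x'$ means that the two sites share a block. The integer $j_l$ counts the pairs that straddle the gap between $l$ and $l+1$. The function $r_h(\zeta;\cdot)$ is the kernel of $(\zeta+iH_0)^{-1}$ divided by $h$. It is the periodization over the ring of

$$\frac{h\,e^{-\lambda|x|}}{2i\sinh(h\lambda)},\qquad\text{where}\quad\frac{2[\cosh(h\lambda)-1]}{h^2}=\frac\zeta i,\quad\mathrm{Re}\,\lambda>0.$$

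For fixed $z$, these kernels are bounded by $Ce^{-c|x|}$ with $|x|$ the distance on the ring. They converge locally uniformly to the case $D=i$ of

$$r^{D}(\zeta;x)=\frac{e^{-|x|\sqrt{\zeta/D}}}{2\sqrt{\zeta D}} .$$

Use translation by whole blocks to place the pair containing the index 1 in the block at the origin. This cancels the factor $1/L$. Each other pair contributes a Riemann sum over its block position, with step $d$, together with an average over positions inside the block. The chain of kernels connects all the pairs, so the summand decays exponentially in the largest distance from the origin. Dominated convergence gives $\hat\phi^{\rm G}_m(z)\to(-1)^mF_m(z;i)$, where

$$F_m(z;D)=\frac1{z^2}\sum_{\mathcal P}\int_{\mathbb R^{m-1}}\prod_{l=1}^{2m-1}r^D(z+j_l\beta;\,x_l-x_{l+1}). \tag{A2}$$

In this integral paired positions coincide and $x_1=0$.

For real $z>0$ and $D>0$, the substitution $x\to\sqrt D\,x$ gives $F_m(z;D)=D^{-m/2}F_m(z;1)$. Both sides are analytic in $D$ for $|\arg D|<\pi$. Continuing first in $D$ and then in $z$, we obtain

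$$F_m(z;i)=e^{-i\pi m/4}F_m(z;1)\qquad(\mathrm{Re}\,z>0). \tag{A3}$$

The kernel $r^1$ is the Laplace transform of the transition density of $y_r$. Ordering the $2m$ times in $\mathbb EZ_\tau^m$ and using the Markov property gives

$$\int_0^\infty e^{-z\tau}\,\frac{\mathbb EZ_\tau^m}{m!}\,d\tau=F_m(z;1). \tag{A4}$$

To make Eqs. (24) and (A4) precise, replace $\delta$ by a Gaussian of small variance. Every mixed moment of the resulting variables is a weighted integral of centered Gaussian densities evaluated at zero. It increases as the variances decrease, and its limit is finite because the integral in Eq. (A2) converges. The variables therefore converge in $L^2$, with all moments. Their limit is $Z_\tau$, and it satisfies Eq. (A4).

Finally, Eq. (13) bounds $|\hat\phi_m^{\rm G}(z)|$ by $C_m/|z|^2$ on the line $\mathrm{Re}\,z=1$. We may therefore pass to the limit in the Laplace inversion integral. Equations (A3) and (A4) then give Eq. (26). ∎
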